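\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Cohomological rank functions on abelian threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\lto}{\longrightarrow}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}

\begin{document}

\begin{abstract}
  We prove that every cohomological rank function on a polarised
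  abelian threefold is locally polynomial outside a compact set of
  Minkowski dimension at most $1/2$. Thus the piecewise polynomiality
  expected by Jiang and Pareschi, which is known to fail in dimension
  three, holds there almost everywhere. The proof rests on a rigidity
  theorem for convex functions whose values at fractions have small
  denominators. Examples show that this rigidity theorem is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over an algebraically
closed field, with an ample line bundle $L$. For a complex $G$ in the
bounded derived category $\Db(A)$ of coherent sheaves, write
$h^i_\gen(G)$ for the dimension of $H^i(A,G\otimes\alpha)$, where
$\alpha\in\Pic^0A$ is general. Following Jiang and Pareschi \cite{JP}
(and Caucci \cite{Ca} in positive characteristic), we attach to
$F\in\Db(A)$ the \emph{cohomological rank functions}
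\[h^i_F\colon\bbQ\lto\bbQ,\qquad
\frac pq\longmapsto q^{-2g}\,h^i_\gen\big([q]^*F\otimes L^{pq}\big),\]
where $q>0$ and $[q]$ is multiplication by $q$ on $A$. They extend to
continuous functions on $\bbR$, and two questions arise:
\begin{itemize}
\item[--] near which real numbers is $h^i_F$ given by a polynomial, and
\item[--] how large is the set of the remaining numbers?
\end{itemize}
This note deals with both questions for $g=3$.

\begin{defn}
  A real number is a \emph{critical point} of a function
  $f\colon\bbR\to\bbR$ if it has no neighbourhood on which $f$ is a
  polynomial. The critical points form a closed set $\Crit f$.
\end{defn}

Jiang and Pareschi showed that $h^i_F$ is a polynomial on a small
interval on either side of each rational number
\cite[Corollary~2.6]{JP}. So the critical set is nowhere dense. This
gives no control of its measure, since the intervals may be very
short. They expected $h^i_F$ to be piecewise polynomial
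\cite[Remark~2.8]{JP}; the problem goes back to Barja, Pardini and
Stoppino \cite[Question~8.11]{BPS}. Elliptic curves are handled by
Harder--Narasimhan filtrations, and Lahoz and Rojas \cite{LR} related
the case of surfaces to stability conditions. The best results so far
are the following.

\begin{thm}[Lahoz \cite{La}, Polishchuk \cite{Po},
  Huang--Jiang--Lahoz--Yang \cite{HJLY}]\label{th:known}
  On an abelian surface each cohomological rank function has only
  finitely many critical points. On the Jacobian of a smooth complex
  plane quartic there is a coherent sheaf $G$ such that $h^1_G$ has
  infinitely many critical points, accumulating at $(\sqrt{13}-3)/2$.\qed
\end{thm}

The second statement is \cite[Theorem~1.5]{HJLY}. It leaves open how
badly polynomiality can fail on a threefold, and even whether it holds
almost everywhere. Our main result, proved in \S\ref{se:proof}, shows
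that it does, with a power saving. It also characterises the
irrational critical points.

\begin{thm}\label{th:main}
  Let $(A,L)$ be a polarised abelian threefold, $F\in\Db(A)$,
  $i\in\bbZ$, and $h=h^i_F$. Then $\Crit h$ is compact and has
  Lebesgue measure zero. More precisely, there is a constant $C$ such
  that the following holds.
\begin{enumerate}
\item For each integer $Q\ge2$, the critical set is covered by at most
  $CQ\log Q$ intervals of length $Q^{-2}$. Thus its upper Minkowski
  dimension is at most $1/2$. Its $1/2$-dimensional Hausdorff measure
  is finite.
\item At most $CQ$ fractions with denominator at most $Q$ are
  critical.
\item An irrational number $\xi$ is not critical if and only if there
  is $\lambda\in\bbR$ with
  \[h(x)=h(\xi)+\lambda(x-\xi)+o\big(|x-\xi|^{3/2}\big)
  \qquad\text{as }x\to\xi.\]
\end{enumerate}
On each component of $\bbR\setminus\Crit h$, the function $h$ is a
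rational polynomial of degree at most three. These polynomials have a
common denominator which depends only on $(A,L)$.
\end{thm}

The geometry enters through two properties of cohomological rank
functions. They are convex up to a polynomial, and a fixed multiple of
each of them is $g$-integral in the following sense.

\begin{defn}
  A real valued function $f$ on an interval is \emph{$g$-integral} if
  $q^gf(p/q)$ is an integer for each fraction $p/q$ in that interval.
\end{defn}

Thus Theorem~\ref{th:main} is deduced from a statement about functions
of one real variable.

\begin{thm}\label{th:convex}
  Let $f\colon\bbR\to\bbR$ be convex and $3$-integral. Then
  assertions \emph{(1)} and \emph{(2)} of Theorem~\ref{th:main} hold
  for the critical points of $f$ in any given bounded interval, and
  assertion \emph{(3)} holds for $f$. On each component of
  $\bbR\setminus\Crit f$, the function $2f$ is a polynomial in
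  $\bbZ[x]$ of degree at most three.
\end{thm}

\begin{rem}
  The idea of playing convexity against arithmetic in this problem is
  due to Huang, Jiang, Lahoz and Yang \cite{HJLY}, who use it for
  surfaces. They compare the quadratic polynomials occurring near
  rational points by means of discriminants. Our argument uses only
  the values at rational points. Its main ingredient is a maximum
  principle along the Farey subdivision; see Lemma~\ref{le:max}.
\end{rem}

In \S\ref{se:examples} we show that Theorem~\ref{th:convex} is optimal
in two respects. The bound $1/2$ cannot be lowered, and the critical
set of a convex $4$-integral function may have positive measure. These
examples are not claimed to be cohomological rank functions. In
particular, we do not decide whether a critical set on an abelian
threefold can be uncountable, and we obtain no bound for $g\ge4$. The
state of the problem can be summarised as follows.
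\begin{center}
\begin{tabular}{ll}
$g\le2$:&the critical set is finite\\
$g=3$:&it may be infinite, and has dimension at most $1/2$\\
$g\ge4$:&it may be infinite \cite[Corollary~1.6]{HJLY}, and is nowhere dense
\end{tabular}
\end{center}

\section{Proof of the main theorem}\label{se:proof}

We first establish integrality and convexity, for arbitrary $g$. These
facts are essentially known, but the proofs are short and we include
them. Then we prove Theorem~\ref{th:convex} and deduce
Theorem~\ref{th:main}.

\subsection*{Integrality}

Let $\Phi_A\colon\Db(A)\to\Db(\hat A)$ denote the Fourier--Mukai
transform. By base change, $h^i_\gen(G)$ is the rank of the $i$th
cohomology sheaf of $\Phi_A(G)$. It does not change when $G$ is
tensored with an element of $\Pic^0A$.

\begin{lem}\label{le:isogeny}
  Let $\pi\colon A\to B$ be an isogeny and $G\in\Db(B)$. Then
  \[h^i_\gen(\pi^*G)=\deg\pi\cdot h^i_\gen(G).\]
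\end{lem}
\begin{proof}
  We have $\Phi_A(\pi^*G)\cong\hat\pi_*\Phi_B(G)$ by
  \cite[(3.4)]{Mu81}. The dual isogeny $\hat\pi$ is finite of degree
  $\deg\pi$. So $\hat\pi_*$ is exact and multiplies ranks by $\deg\pi$.
\end{proof}

In particular, $h^i_F(p/q)$ depends only on the number $p/q$. The next
lemma reflects Mukai's computation of the rank of a simple
semihomogeneous bundle \cite{Mu78}.

\begin{lem}\label{le:integral}
  There is an integer $N\ge1$, depending only on $(A,L)$, such that
  $Nq^gh^i_F(p/q)\in\bbZ$ for all $F$, $i$, $p$ and $q>0$.
\end{lem}
\begin{proof}
  Every ample line bundle on an abelian variety is the pullback along
  an isogeny of an ample line bundle $M$ with $\chi(M)=1$; see
  \cite[\S23]{Mum}.

  Suppose first that $\chi(L)=1$, and write $L^q=\pi^*M$ in this
  way. Then $\deg\pi=\chi(L^q)=q^g$. The homomorphisms to the dual
  variety satisfy $q\varphi_L=\hat\pi\varphi_M\pi$, and $\varphi_L$ is
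  an isomorphism. Thus $[q]=\psi\pi$ for some isogeny $\psi$, and
  \[[q]^*F\otimes L^{pq}=\pi^*(\psi^*F\otimes M^p).\]
  Lemma~\ref{le:isogeny} gives
  $q^gh^i_F(p/q)=h^i_\gen(\psi^*F\otimes M^p)\in\bbZ$.

  In general write $L=\rho^*M$ with an isogeny $\rho\colon A\to A'$
  and $\chi(M)=1$. Choose an isogeny $\sigma\colon A'\to A$ with
  $\rho\sigma=[n]$ for some $n\ge1$. Then $\sigma^*L$ is algebraically
  equivalent to $M^{n^2}$, and Lemma~\ref{le:isogeny} yields
  \[\deg\sigma\cdot h^i_F(p/q)=h^i_{\sigma^*F}(n^2p/q),\]
  where the right hand side refers to $(A',M)$. So we may take
  $N=\deg\sigma$.
\end{proof}

\subsection*{Convexity}

Convexity was proved for the continuous rank functions of line bundles
in \cite{BPS}, and semiconvexity of all cohomological rank functions
in \cite[Appendix~A]{HJLY}. We need the following form of this result,
which comes from Castelnuovo's pencil trick.

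\begin{lem}\label{le:kernel}
  Let $Z$ be the kernel of a morphism $K\to K'$ of vector bundles on
  $A$. Then $h^0_Z$ extends to a convex function on $\bbR$.
\end{lem}
\begin{proof}
  Let $q\ge2$. Since $L^q$ is globally generated, it has two sections
  whose divisors have no common component. They give an exact sequence
  $0\to L^{-q}\to\mathcal O_A^2\to L^q$. We tensor it with $[q]^*K$
  and with $[q]^*K'$, and pass to kernels. As $[q]$ is flat, this
  yields an exact sequence
  \[0\lto[q]^*Z\otimes L^{-q}\lto([q]^*Z)^2\lto[q]^*Z\otimes L^q.\]
  Now twist with $L^{pq}\otimes\alpha$ for general $\alpha\in\Pic^0A$
  and take global sections. We obtain
  \[2h^0_Z\Big(\frac pq\Big)\le
  h^0_Z\Big(\frac{p-1}q\Big)+h^0_Z\Big(\frac{p+1}q\Big)
  \qquad\text{for all }p\in\bbZ.\]
  Any three rational numbers have a common denominator $q\ge2$. So
  $h^0_Z$ is convex on $\bbQ$. It is therefore Lipschitz on bounded
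  sets, and its continuous extension is convex.
\end{proof}

\begin{lem}\label{le:reduction}
  Let $F\in\Db(A)$, $i\in\bbZ$, and $R>0$. There are a sheaf $Z$ as in
  Lemma~\ref{le:kernel} and $T\in\bbZ[x]$ of degree at most $g$ such
  that $h^i_F(x)=h^0_Z(x)-T(x)$ for all rational $x>-R$.
\end{lem}
\begin{proof}
  The derived dual $F^\vee$ is quasi-isomorphic to a bounded above
  complex whose terms are finite sums of bundles $L^{-n}$ with
  $n\ge R$. Dualising, we represent $F$ by a bounded below complex
  $K^\bullet$ of finite sums of bundles $L^n$ with $n\ge R$. Set
  $Z^j=\Ker(K^j\to K^{j+1})$.

  Let $x=p/q>-R$ and $n\ge R$. Then
  $[q]^*L^n\otimes L^{pq}\otimes\alpha$ is ample for each
  $\alpha\in\Pic^0A$. It has no higher cohomology, and its space of
  sections has dimension $q^{2g}\chi(L)(x+n)^g$. Thus the
  hypercohomology of $[q]^*K^\bullet\otimes L^{pq}\otimes\alpha$ is
  the cohomology of its complex of global sections. It follows that
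  \[h^i_F(x)=h^0_{Z^i}(x)+h^0_{Z^{i-1}}(x)-h^0_{K^{i-1}}(x).\]
  Take $Z=Z^i\oplus Z^{i-1}$, and let $T$ be the sum of the
  polynomials $\chi(L)(x+n)^g$ over the summands $L^n$ of $K^{i-1}$.
\end{proof}

In particular, $h^i_F$ extends continuously to $\bbR$ in any
characteristic.

\begin{lem}\label{le:compact}
  The set $\Crit h^i_F$ is bounded.
\end{lem}
\begin{proof}
  For a coherent sheaf $G$, choose an exact sequence
  $K_{g-1}\to\cdots\to K_0\to G\to0$, where each $K_j$ is a finite sum
  of powers of $L$. If $x=p/q$ is large, then the bundles
  $[q]^*K_j\otimes L^{pq}\otimes\alpha$ have no higher cohomology, and
  dimension shifting gives the same for
  $[q]^*G\otimes L^{pq}\otimes\alpha$. We apply this to the cohomology
  sheaves $\mathcal H^j(F)$. The Riemann--Roch theorem then shows that
  \[h^i_F(x)=\int_A\ch(\mathcal H^i(F))\,e^{x\,c_1(L)}
  \qquad\text{for }x\gg0.\]
  For $x\ll0$ use Serre duality, which gives
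  $h^i_F(x)=h^{g-i}_{F^\vee}(-x)$.
\end{proof}

\subsection*{A maximum principle}

A \emph{Farey interval} is an interval $[a/b,c/d]$ given by integers
with $b,d>0$ and $bc-ad=1$. It has length $1/(bd)$. Its \emph{mediant}
$(a+c)/(b+d)$ divides it into two Farey intervals. When this is
repeated, each rational number in the interior eventually occurs as a
mediant; see Lemma~\ref{le:mediant}.

The following lemma passes from three values of a function to all of
them.

\begin{lem}\label{le:max}
  Let $J=[a/b,c/d]$ be a Farey interval and let $u\colon J\to\bbR$ be
  continuous and $3$-integral. Suppose that
  $u(x)+\frac\kappa2x^2$ is convex for some real number $\kappa$ with
  $0\le\kappa<\min(b,d)$. If $u$ vanishes at both endpoints and at the
  mediant of $J$, then $u=0$.
\end{lem}
\begin{proof}
  We show first that $u\le0$. Let $J'=[a'/b',c'/d']$ be an interval
  occurring in the repeated subdivision of $J$, and suppose that
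  $u\le0$ at its endpoints. Note that $b',d'>\kappa$. The mediant $r$
  of $J'$ has denominator $q=b'+d'$, and its distances from the
  endpoints are $1/(b'q)$ and $1/(d'q)$. Convexity gives
  \[q^3u(r)\le q^3\cdot\frac\kappa2\cdot\frac1{b'q}\cdot\frac1{d'q}
  =\frac\kappa2\Big(\frac1{b'}+\frac1{d'}\Big)<1.\]
  The left hand side is an integer, so $u(r)\le0$. By induction and
  continuity, $u\le0$ on $J$.

  Next let $s$ be an interior point of $J$ with $u(s)=0$. The convex
  function $u(x)+\frac\kappa2(x-s)^2$ vanishes at $s$ and is bounded
  above by $\frac\kappa2(x-s)^2$. So any supporting line at $s$ is
  horizontal, and therefore
  \begin{equation}\label{eq:lower}
    u(x)\ge-\frac\kappa2(x-s)^2\qquad\text{for all }x\in J.
  \end{equation}

  Now we show by induction that $u$ vanishes at each mediant. This
  holds for the mediant of $J$. Let $r$ be the mediant of a later
  interval $J'$. One endpoint $s$ of $J'$ is the mediant of the
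  preceding interval. Thus $s$ lies in the interior of $J$, and
  $u(s)=0$. Let $q$ and $q'$ be the denominators of $r$ and $s$. Then
  $q\le2q'$, $q'>\kappa$, and $|r-s|=1/(qq')$. From \eqref{eq:lower}
  we get
  \[0\ge q^3u(r)\ge-\frac{\kappa q}{2q'^2}\ge-\frac{\kappa}{q'}>-1.\]
  Hence $u(r)=0$. The mediants are dense in $J$, so $u=0$.
\end{proof}

\subsection*{Interpolation}

Fix a convex $3$-integral function $f\colon\bbR\to\bbR$. Its second
derivative is a locally finite measure $\mu\ge0$. In terms of
one-sided derivatives we have $\mu((s,t))=f'_-(t)-f'_+(s)$ and
$\mu(\{s\})=f'_+(s)-f'_-(s)$.

\begin{lem}\label{le:interpolation}
  Let $J=[a/b,c/d]$ be a Farey interval with $1/2\le b/d\le2$, and let
  $m$ be the $\mu$-measure of its interior. Suppose that
  $68\,m\max(b,d)<1$. Then $f$ agrees on $J$ with a polynomial $P$ of
  degree at most three such that
  \[2P\in\bbZ[x]\qquad\text{and}\qquad|P''|\le34\,bdm\quad\text{on }J.\]
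\end{lem}
\begin{proof}
  Let $P$ be the polynomial of degree at most three that agrees with
  $f$ at
  \[\frac ab,\qquad\frac{2a+c}{2b+d},\qquad\frac{a+c}{b+d},\qquad\frac cd.\]
  Consider the binary cubic form
  \[(jb+ld)^3\,P\Big(\frac{ja+lc}{jb+ld}\Big)
  =e_0j^3+e_1j^2l+e_2jl^2+e_3l^3.\]
  It takes integer values at $(j,l)=(1,0),(2,1),(1,1),(0,1)$. Thus
  $e_0$, $e_3$, $e_1+e_2$ and $4e_1+2e_2$ are integers, and so are
  $2e_1$ and $2e_2$. The substitution $(j,l)\mapsto(ja+lc,jb+ld)$ is
  invertible over $\bbZ$. Hence $2P\in\bbZ[x]$.

  To estimate $P''$ we use the coordinate $t=bd(x-a/b)\in[0,1]$. Let
  $\ell$ be the affine function that agrees with $f$ at the endpoints
  of $J$. For $0<t<1$ we have
  \[f(x)=\ell(x)-\frac{t(1-t)}{bd}\,\phi(t),\]
  where $\phi(t)$ is the slope of the chord of $f$ over $[x,c/d]$
  minus the slope of the chord over $[a/b,x]$. Convexity gives
  $0\le\phi\le m$. The two interior interpolation points have the
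  coordinates $t_1=d/(b+d)$ and $t_2=d/(2b+d)$, and
  \[\frac1{t_1-t_2}=\frac{2b}d+3+\frac db\le8.\]
  Let $\psi$ be the affine function that agrees with $\phi$ at $t_1$
  and $t_2$. Then $|\psi'|\le8m$ and $|\psi|\le9m$ on $[0,1]$. We have
  $P=\ell-t(1-t)\psi(t)/(bd)$, and therefore
  \[|P''(x)|=bd\,\big|2\psi(t)-2(1-2t)\psi'(t)\big|\le34\,bdm
  \qquad\text{for }x\in J.\]

  Now $u=2(f-P)$ satisfies the hypotheses of Lemma~\ref{le:max} with
  $\kappa=68\,bdm$, since $68\,bdm<\min(b,d)$. Thus $f=P$ on $J$.
\end{proof}

Let $r=p/q$ be a reduced fraction. On each side of $r$ there is a
unique Farey interval which has $r$ as one endpoint and whose other
endpoint has a denominator in $[q,2q)$; see
Lemma~\ref{le:neighbour}. We denote these intervals by $J^-(r)$ and
$J^+(r)$, and the interior of their union by $U(r)$. Note that
\begin{equation}\label{eq:length}
  \frac1{2q^2}<|J^\pm(r)|\le\frac1{q^2}.
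\end{equation}
We call $r$ \emph{heavy} if $\mu(U(r))>1/(200q)$.

\begin{prop}\label{pr:local}
  If $r$ is not heavy, then $2f$ agrees on $U(r)$ with a polynomial in
  $\bbZ[x]$ of degree at most three.
\end{prop}
\begin{proof}
  Lemma~\ref{le:interpolation} applies to $J^\pm(r)$ and yields
  polynomials $P^\pm$ with $|(P^\pm)''|\le0.34\,q$ on $J^\pm(r)$.
  Since $(P^\pm)''$ is affine, \eqref{eq:length} gives
  $|(P^\pm)'''|\le1.36\,q^3$. So $D=2(P^+-P^-)\in\bbZ[x]$ satisfies
  \[D(r)=0,\qquad|D'(r)|=2\mu(\{r\})<\frac1q,\qquad
  |D''(r)|<2q,\qquad|D'''|<6q^3.\]
  Suppose that $D\neq0$, and let $e\in\{1,2,3\}$ be its order of
  vanishing at $r$. By Gauss's lemma we have $D=(qx-p)^eD_0$, where
  $D_0\in\bbZ[x]$ has degree at most $3-e$ and $D_0(r)\neq0$. Thus
  $|D_0(r)|\ge q^{e-3}$, and
  \[|D^{(e)}(r)|=e!\,q^e\,|D_0(r)|\ge e!\,q^{2e-3}.\]
  This contradicts the above bounds. Hence $P^+=P^-$.
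\end{proof}

\subsection*{Counting heavy fractions}

Each heavy fraction accounts for a definite amount of the measure
$\mu$, and this limits their number.

\begin{proof}[Proof of Theorem~\ref{th:convex}]
  Fix $R>0$ and set $X=[-R,R]\cap\Crit f$. Let $H$ be the set of heavy
  fractions $r$ such that $U(r)$ meets $[-R,R]$. These intervals
  $U(r)$ lie in $[-R-2,R+2]$, and we write $m$ for the $\mu$-measure of
  that interval.

  Consider the fractions in $H$ with denominator in $[S,2S)$, where
  $S\ge1$. Any two of them have distance greater than $1/(4S^2)$, and
  $U(r)\subseteq(r-S^{-2},r+S^{-2})$. So no point lies in more than
  eight of the corresponding intervals $U(r)$. Each of these has
  measure greater than $1/(400S)$. Thus there are at most $3200\,mS$
  such fractions. Summing over the powers $S$ of two, we obtain
  \begin{equation}\label{eq:count}
    \sum_{p/q\in H,\ q\le Q}1\le6400\,mQ,\qquad
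    \sum_{p/q\in H,\ q\le Q}\frac1q\le3200\,m(1+\log_2Q).
  \end{equation}

  If $U(r)$ meets $X$, then $r\in H$ by Proposition~\ref{pr:local}. In
  particular, each rational point of $X$ belongs to $H$. This proves
  (2).

  Let $x\in X$ and $Q\ge2$. By Lemma~\ref{le:cover} there is a reduced
  fraction $r=p/q$ with $q\le Q$, $x\in U(r)$, and
  $|x-r|<2/(qQ)$. Necessarily $r\in H$. An interval of length $4/(qQ)$
  is covered by at most $5Q/q$ intervals of length $Q^{-2}$. So
  \eqref{eq:count} shows that $X$ is covered by at most
  $16000\,mQ(1+\log_2Q)$ such intervals.

  When $x$ is irrational, the denominator of $r$ tends to infinity
  with $Q$. Hence, for any $\delta>0$, the intervals $U(r)$ with
  $r\in H$ and $|U(r)|<\delta$ cover $X\setminus\bbQ$. By the Vitali
  covering lemma there is a disjoint subfamily whose five-fold
  enlargements cover this set. For $r=p/q\in H$ we have
  \[(5|U(r)|)^{1/2}\le\sqrt{10}/q\le200\sqrt{10}\,\mu(U(r)).\]
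  Summing over the subfamily and letting $\delta\to0$, we see that the
  $1/2$-dimensional Hausdorff measure of $X$ is at most
  $200\sqrt{10}\,m$. This proves (1).

  In (3) the condition is clearly necessary. Suppose that it holds for
  $f$ at an irrational number $\xi$. Convexity gives
  \[\mu((\xi-\delta,\xi+\delta))\le
  \frac{f(\xi+2\delta)-f(\xi+\delta)}\delta
  -\frac{f(\xi-\delta)-f(\xi-2\delta)}\delta=o(\delta^{1/2}).\]
  By Lemma~\ref{le:cover} we have $\xi\in U(r)$ for fractions $r=p/q$
  with $q$ arbitrarily large. Taking $\delta=2q^{-2}$ shows that
  $\mu(U(r))=o(1/q)$. So one of these fractions is not heavy, and
  Proposition~\ref{pr:local} shows that near $\xi$ the function $2f$
  is a polynomial in $\bbZ[x]$ of degree at most three.

  Finally, $f$ is given by a single polynomial on each component of
  $\bbR\setminus\Crit f$. The preceding paragraph, applied to an
  irrational point of the component, shows that this polynomial has
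  the asserted form.
\end{proof}

\subsection*{Proof of the main theorem}

It remains to combine the two halves of this section.

\begin{proof}[Proof of Theorem~\ref{th:main}]
  The set $\Crit h$ is compact by Lemma~\ref{le:compact}. Choose any
  $R$ with $\Crit h\subseteq(-R,R)$. Take $Z$ and $T$ as in
  Lemma~\ref{le:reduction}, and $N$ as in Lemma~\ref{le:integral}. The
  function $f=Nh^0_Z$ is convex by Lemma~\ref{le:kernel} and
  $3$-integral by Lemma~\ref{le:integral}. On $(-R,\infty)$ we have
  $Nh=f-NT$. So in this range $h$ and $f$ have the same critical
  points, and the condition in (3) holds for $h$ precisely when it
  holds for $f$. Since $R$ may be taken arbitrarily large, all
  assertions follow from Theorem~\ref{th:convex}. A common denominator
  of the polynomial pieces is $2N$.
\end{proof}

\section{Properties of critical points}

Throughout this section $A$ is an abelian threefold and $h=h^i_F$.

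\subsection*{Isolated points}

The critical points that are not limits of other ones are easy to
describe.

\begin{prop}
  An isolated point $\xi$ of $\Crit h$ is algebraic of degree at most
  three. If $h$ is differentiable at $\xi$, then $\xi$ is rational.
\end{prop}
\begin{proof}
  The polynomials representing $h$ on the two sides of $\xi$ differ by
  a non-zero rational polynomial of degree at most three. It vanishes
  at $\xi$, and to order at least two when $h$ is differentiable
  there. A multiple root of such a polynomial is rational.
\end{proof}

\subsection*{Accumulation points}

Critical points can accumulate only at the cost of a definite loss of
smoothness.

\begin{cor}
  Suppose that $h$ is differentiable on an open interval $I$, and that
  $h'$ is H\"older continuous on $I$ with an exponent greater than
  $1/2$. Then each compact subset of $I$ contains only finitely many
  critical points, and all of them are rational.
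\end{cor}
\begin{proof}
  There are no irrational critical points in $I$, by
  Theorem~\ref{th:main}(3). A rational critical point is isolated,
  since $h$ is a polynomial on a small interval on either side of it;
  see \cite[Corollary~2.6]{JP}, and \cite[\S2.3]{HJLY} for arbitrary
  characteristic. So $I\cap\Crit h$ is closed and discrete in $I$.
\end{proof}

\subsection*{Irregular varieties}

Let $a\colon Y\to A$ be a morphism from a smooth complex projective
variety, and let $M$ be a line bundle on $Y$. The \emph{continuous
  rank function} of $M$ in the sense of \cite{BPS} equals
$h^0_{a_*M}$; see the introduction of \cite{JP}. Thus
Theorem~\ref{th:main} has the following consequence, with no
restriction on the dimension of $Y$.

\begin{cor}
  The continuous rank function of a line bundle with respect to a
  morphism to a polarised abelian threefold is locally polynomial
  outside a compact set of Minkowski dimension at most $1/2$.\qed
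\end{cor}

\section{Examples: convex functions}\label{se:examples}

We construct functions which mark the limits of
Theorem~\ref{th:convex}. They show that any improvement of the
exponent in Theorem~\ref{th:main}(1), or any extension to $g\ge4$, has
to use more than convexity and integrality.

\subsection*{Integrality of order three}

The critical set in our first example contains a Cantor set.

\begin{prop}
  For each $\theta<1/2$ there is a convex $3$-integral function on
  $\bbR$ whose critical set has Hausdorff dimension greater than
  $\theta$.
\end{prop}
\begin{proof}
  Fix an integer $k\ge2$, and set $\nu=76k$ and
  $E=[1/(\nu+k),1/\nu]$. Then $|E|^{-1}\ge76\nu$. For $s\in[0,1]$ put
  \[G(s)=\frac1{|E|}\int_E\max(s-y,0)\,dy,\qquad\beta(s)=G(s)-G(1)s^2.\]
  Since $1/2<G(1)<1$, we have $\beta(0)=\beta'(0)=\beta(1)=0$ and
  $\beta'(1)<0$. Moreover,
  \[|\beta|\le1,\qquad|\beta'|\le2,\qquad\beta''\ge76\nu\,\mathbf1_E-2.\]
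  The function $\beta$ is of class $C^1$ and consists of three rational
  quadratic pieces. So $N\beta$ is $3$-integral for some integer
  $N\ge1$.

  Let $J=[a/b,c/d]$ be a Farey interval with $1/2\le b/d\le2$, and set
  $q_J=\min(b,d)$. For $x\in J$ put
  \[w=(bx-a)+(c-dx),\qquad s=(bx-a)/w,\qquad\beta_J(x)=w^3\beta(s),\]
  and extend $\beta_J$ by zero. Then $N\beta_J$ is $3$-integral. We
  have $s'=w^{-2}$, $q_J\le w^{-1}\le2q_J$, and $|w'|\le q_J$. Thus in
  the interior of $J$
  \begin{equation}\label{eq:bump}
    \beta_J''=w^{-1}\beta''(s)+4w'\beta'(s)+6ww'^2\beta(s)
    \ge q_J\big(76\nu\,\mathbf1_E(s)-18\big).
  \end{equation}
  At the endpoints of $J$ the jumps of $\beta_J'$ are non-negative.

  The part of $J$ where $s\in E$ is the union of the $k$ Farey
  intervals
  \[\Big[\frac{ja+c}{jb+d},\ \frac{(j-1)a+c}{(j-1)b+d}\Big],
  \qquad\nu\le j<\nu+k,\]
  which we call the \emph{children} of $J$. The two denominators of a
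  child lie in $[\nu q_J,4\nu q_J]$, and their ratio is at most
  two. Starting with $[0,1]$ in level zero, we obtain $k^n$
  non-overlapping intervals in level $n$. Let $f_n$ be the sum of
  $10x^2$ and of all $\beta_J$ with $J$ of level less than $n$.

  We claim that $f_n$ is convex and that $f_n''\ge19q_J$ on each
  interval $J$ of level $n$. This is clear for $n=0$. If it holds for
  $n$, then \eqref{eq:bump} gives $f_{n+1}''\ge q_J$ on $J$, and
  $f_{n+1}''\ge76\nu q_J\ge19q_{J'}$ on each child $J'$ of $J$. This
  proves the claim.

  We have $|\beta_J|\le\nu^{-3n}$ in level $n$. So the $f_n$ converge
  uniformly to a convex function $f$, and $Nf$ is $3$-integral. Let
  $X$ be the set of points that lie in an interval of every level. We
  have $f''\ge q_J$ on the part of $J$ outside its children. Thus
  $f''$ is unbounded near each point of $X$, and $X\subseteq\Crit f$.

  The intervals of level $n$ have length at least
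  $(16\nu^2)^{-n}$. Consider the measure on $X$ which gives mass
  $k^{-n}$ to each of them. Any interval of length $(16\nu^2)^{-n}$
  has mass at most $3k^{-n}$. By the mass distribution principle
  \cite[Chap.~4]{Fa}, the Hausdorff dimension of $X$ is at least
  $\log k/\log(16\nu^2)$. This tends to $1/2$ as $k\to\infty$.
\end{proof}

\subsection*{Integrality of order four}

For $g\ge4$ the conclusion of Theorem~\ref{th:convex} fails, even for
functions that are polynomial on either side of each rational number.

\begin{prop}
  There is a convex $4$-integral function on $\bbR$ whose critical set
  has positive measure, and which agrees with a polynomial in $\bbZ[x]$
  of degree at most four on a small interval on either side of each
  rational number.
\end{prop}
\begin{proof}
  For a Farey interval $J=[a/b,c/d]$, let $B_J=(bx-a)^2(c-dx)^2$ on
  $J$ and $B_J=0$ elsewhere. This function is $4$-integral and of
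  class $C^1$. In the coordinate $t=bd(x-a/b)$ we have
  $B_J''=2-12t+12t^2\ge-1$ on $J$.

  Enumerate the pairs consisting of a rational number $r$ and one of
  its two sides. At step $n\ge1$ we do nothing if an interval chosen
  earlier contains a neighbourhood of $r$ on that side. Otherwise we
  choose on that side a Farey interval with endpoint $r$ which has
  length less than $2^{-n-1}$ and does not overlap the earlier
  ones. Set $f=x^2+\sum_JB_J$, where $J$ runs through the chosen
  intervals. Then $f$ is convex and $4$-integral, and it has the
  required form near each rational number.

  The points of $[0,1]$ outside the chosen intervals form a set of
  measure at least $1/2$. Let $\xi$ be such a point. Each
  neighbourhood of $\xi$ contains one of the chosen intervals, since
  these are closed, cover $\bbQ$, and have lengths tending to zero. On
  such an interval $f$ equals the polynomial
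  $x^2+(bx-a)^2(c-dx)^2$, whose value at $\xi$ differs from
  $f(\xi)=\xi^2$. Thus $\xi$ is critical.
\end{proof}

\appendix

\section{Farey intervals}

We collect the classical facts about fractions that are used above.

\begin{lem}\label{le:mediant}
  Each rational number in the interior of a Farey interval
  $[a/b,c/d]$ occurs as a mediant after finitely many subdivisions.
\end{lem}
\begin{proof}
  For a reduced fraction $p/q$ in the interior, write
  $(p,q)=j(a,b)+l(c,d)$ with coprime integers $j,l\ge1$. The fraction
  is the mediant when $j=l=1$. Otherwise it lies in the interior of
  one of the two halves. Passing to that half replaces $(j,l)$ by
  $(j-l,l)$ or by $(j,l-j)$. Now use induction on $j+l$.
\end{proof}

\begin{lem}\label{le:neighbour}
  Let $r=p/q$ be a reduced fraction. Consider the Farey intervals with
  endpoint $r$ on a fixed side of $r$, and let $d$ denote the
  denominator of the other endpoint. Exactly one of them satisfies
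  $q\le d<2q$, and it contains all those with $d\ge q$.
\end{lem}
\begin{proof}
  These intervals correspond to the positive integers $d$ with
  $pd\equiv\pm1\pmod q$, where the sign is determined by the side. The
  interval corresponding to $d$ has length $1/(qd)$.
\end{proof}

\begin{lem}\label{le:cover}
  For each $x\in\bbR$ and each integer $Q\ge1$, there is a reduced
  fraction $r=p/q$ with $q\le Q$, $x\in U(r)$, and $|x-r|<2/(qQ)$.
\end{lem}
\begin{proof}
  If $x$ is a fraction with denominator at most $Q$, take
  $r=x$. Otherwise $x$ lies strictly between two consecutive such
  fractions. They bound a Farey interval, and their denominators
  $q\le d$ satisfy $q+d>Q$; see \cite[Theorems~28 and~30]{HW}. Let $r$
  be the endpoint with denominator $q$. Then $x\in U(r)$ by
  Lemma~\ref{le:neighbour}, and $|x-r|<1/(qd)<2/(qQ)$.
\end{proof}

\end{document}
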